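# A short, elementary proof that linear dynamical systems have a mean payoff under o-minimal weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aghamov, Baier, Karimov, Ouaknine and Piribauer proved that the average of a bounded o-minimal weight along an orbit of a rational matrix exists and equals the integral of an effectively definable function over a torus. Their proof uses cell decomposition, the monotonicity theorem, Masser's theorem on multiplicative relations, and Weyl's equidistribution theorem. We give a short proof of the full statement, including effectivity, that uses only the last of these. Its main step is to bound the weight by its supremum over all later times, with the angles held fixed.

## 1. The theorem and earlier work

For $M\in\mathbb Q^{d\times d}$, $q\in\mathbb Q^d$ and $w:\mathbb R^d\to\mathbb R$, the *mean payoff* is

$$
\mathrm{MP}_w(M,q)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}w(M^nq),
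$$

if this limit exists.

Fix an o-minimal expansion $\mathbb M$ of the ordered real field that includes $\exp$ and the restrictions of $\sin$ and $\cos$ to $[0,2\pi]$. "Definable" means first-order definable in $\mathbb M$, with parameters. From o-minimality we use only its definition: *every definable subset of $\mathbb R$ is a finite union of points and intervals.*

Write $\mathbb T=[0,1)$ and $e(u)=e^{2\pi iu}$. We give $\mathbb T^m$ Lebesgue measure, and $\mathbb T^0$ is a point of mass one. A *relation* among nonzero complex numbers $\gamma_1,\dots,\gamma_s$ is a nonzero $a\in\mathbb Z^s$ with $\gamma^a:=\prod_i\gamma_i^{a_i}=1$. Numbers with no relation are *independent*.

The following is the main theorem of [1, §3.3].

> **Theorem.** Let $M\in\mathbb Q^{d\times d}$ and $q\in\mathbb Q^d$, and let $w:\mathbb R^d\to\mathbb R$ be bounded and definable. Let $m$ be the rank of the multiplicative group generated by the numbers $\lambda/|\lambda|$, where $\lambda$ runs over the nonzero eigenvalues of $M$. Then the mean payoff exists, and
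> $$\mathrm{MP}_w(M,q)=\int_{\mathbb T^m}f(x)\,dx$$
> for a bounded definable function $f:\mathbb T^m\to\mathbb R$. From $M$, $q$ and a formula defining $w$, one can compute $m$ and a formula defining $f$ that uses no further parameters.

The orbit may be unbounded, $M$ may be singular or non-diagonalisable, and $w$ may be discontinuous. The theory of $\mathbb M$ is not assumed to be decidable.

### Earlier work

Bell and Gerhold [2] used Weyl's theorem to prove that the positivity set of a real linear recurrence has a density. Kelmendi [3] showed how to compute such densities to arbitrary precision. The Theorem itself is due to [1], which contains the only complete proof I know of. Karimov [4] outlines the same route within his Decomposition Method, which also relies on Masser's theorem, and refers to [1] for the result.

From these works I keep the standard separation of $M^nq$ into growth and rotation along arithmetic progressions. As in [1], the integrand $f$ is a pointwise limit.

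### What is new

The contribution is the proof, which differs from that of [1] as follows.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Definable functions are Riemann integrable | Cell decomposition (cited) | A short induction using Fubini (Lemma 1) |
| The limit function exists | Monotonicity theorem (cited) | One sentence from the definition (Lemma 2) |
| Passing to the limit in the average | An Egorov-type argument with good and bad sets of visits | One inequality (Lemma 2) |
| Computing the torus | Masser's bound [5] for a basis of all relations (cited) | A pigeonhole argument for one relation (Lemma 3) |

A reader who grants the results cited in [1] can skip Lemmas 1 and 3. The whole proof is then Lemma 2 and the substitution (4). Lemmas 1 and 3 show that those citations can also be dropped.

The statements of these two lemmas are known. Fubini inductions like that of Lemma 1 appear in [2] for analytic zero sets, and in [6] for tame expansions of the real field. Lemma 3 is a weak form of results of van der Poorten and Loxton [7]. The idea of approximating an exponent vector and applying Kronecker's finiteness argument is classical in that subject.

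### The one theorem we quote

Besides Jordan form, exact arithmetic with algebraic numbers and basic Lebesgue integration, we use only the following.

> **Weyl's theorem** [8]. Let $1,\theta_1,\dots,\theta_m$ be linearly independent over $\mathbb Q$, and let $x_n=n\theta\bmod 1\in\mathbb T^m$. Let $h:\mathbb T^m\to\mathbb R$ be Riemann integrable, that is, bounded and continuous almost everywhere. Then
> $$\frac1N\sum_{n<N}h(x_n)\longrightarrow\int_{\mathbb T^m}h.$$

## 2. The proof

Taking the supremum or infimum of a bounded definable function over an interval in one variable gives a definable function of the other variables. Indeed, "least upper bound" and "greatest lower bound" are first-order conditions. The first two lemmas both rest on this observation.

**Lemma 1.** *Every bounded definable function $h:\mathbb R^m\to\mathbb R$ is continuous almost everywhere.*

*Proof.* If $m=1$, each discontinuity lies on the boundary of $\{h>c\}$ for some rational $c$. These boundaries are finite, so there are only countably many discontinuities.

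Let $m>1$, and write points as $(x,y)\in\mathbb R^{m-1}\times\mathbb R$. For each nonempty open interval $I$ with rational endpoints, put

$$
u_I(x)=\sup_{y\in I}h(x,y),\qquad l_I(x)=\inf_{y\in I}h(x,y).
$$

By induction, almost every $x$ is a point of continuity of all these countably many functions. Fix such an $x$. We have $l_I(x')\le h(x',y')\le u_I(x')$ for all $x'$ and all $y'\in I$. So for $y\in I$, the oscillation of $h$ at $(x,y)$ is at most $u_I(x)-l_I(x)$. If $h(x,\cdot)$ is continuous at $y$, this bound tends to $0$ as $I$ shrinks to $y$, and hence $h$ is continuous at $(x,y)$.

By the case $m=1$, the discontinuity set of $h$ therefore has a countable section above almost every $x$. The discontinuity set of any function is Borel, so this one is null by Fubini's theorem. ∎

**Lemma 2.** *Let $g:\mathbb R\times\mathbb T^m\to\mathbb R$ be bounded and definable, and let $(x_n)$ be as in Weyl's theorem. Then $f(x)=\lim_{t\to\infty}g(t,x)$ exists for every $x$, and*

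$$
\frac1N\sum_{n<N}g(n,x_n)\longrightarrow\int_{\mathbb T^m}f .
$$

*Proof.* For each $x$ and $c$, the set $\{t:g(t,x)>c\}$ contains or avoids a ray $(T,\infty)$, so no $c$ lies strictly between the lower and upper limits of $g(t,x)$. Thus $f(x)$ exists.

Put $h_T(x)=\sup_{t\ge T}g(t,x)$. This function is Riemann integrable, by Lemma 1 applied to its extension by zero. Since $g(n,x_n)\le h_T(x_n)$ for all $n\ge T$, Weyl's theorem gives

$$
\limsup_{N\to\infty}\frac1N\sum_{n<N}g(n,x_n)\le\int_{\mathbb T^m}h_T. \tag{1}
$$

As $T\to\infty$, the right side tends to $\int f$ by bounded convergence. The same argument for $-g$ shows that the lower limit is at least $\int f$. ∎

The next lemma is needed only for effectivity.

**Lemma 3.** *Given nonzero algebraic numbers $\gamma_1,\dots,\gamma_s$, one can decide whether they have a relation, and find one if they do.*

*Proof.* Let $D$ be the product of their degrees. From their minimal polynomials, compute an integer $c\ge1$ such that every $c\gamma_i$ is an algebraic integer and every conjugate of every $\gamma_i$ has modulus at most $c$.

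Let $S$ be the set of algebraic integers of degree at most $D$ whose conjugates all have modulus at most $c^{2s}$. Each is a root of a monic integer polynomial of degree $D$ with coefficients of modulus at most $H=(2c^{2s})^D$. Hence $|S|\le B:=D(2H+1)^D$.

Suppose there is a relation, and choose one, $a$, with $A=\|a\|_\infty$ least. For integers $0\le j<A$, let $b_j=\lceil ja/A\rceil$, rounded coordinatewise, and let $\beta_j=c^s\gamma^{b_j}$. Since $\gamma^a=1$,

$$
\beta_j^A=c^{sA}\,\gamma^{Ab_j-ja},\qquad Ab_j-ja\in\{0,\dots,A-1\}^s .
$$

So $\beta_j^A$ is an algebraic integer whose conjugates have modulus at most $c^{2sA}$. Also $\beta_j\in\mathbb Q(\gamma_1,\dots,\gamma_s)$ has degree at most $D$. Therefore $\beta_j\in S$.

For $j\ne k$, each coordinate of $b_j-b_k$ has modulus at most $|j-k|$, with equality wherever $|a_i|=A$. Thus $0<\|b_j-b_k\|_\infty<A$, and the minimality of $A$ gives $\beta_j\ne\beta_k$.

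It follows that $A\le|S|\le B$. So it suffices to test the finitely many $a$ with $0<\|a\|_\infty\le B$. ∎

**Proof of the Theorem.** Let $\lambda_1,\dots,\lambda_\ell$ be the distinct nonzero eigenvalues of $M$, and let $\gamma_j=\lambda_j/|\lambda_j|$. From the Jordan form, compute vectors $P_j$ of polynomials with algebraic coefficients such that

$$
M^nq=\sum_{j=1}^{\ell}P_j(n)\,|\lambda_j|^n\gamma_j^n\qquad(n\ge d). \tag{2}
$$

Using Lemma 3, find a maximal independent subfamily of the $\gamma_j$. Its size is the rank $m$, and we number it $\gamma_1,\dots,\gamma_m$. Write $\gamma_i=e(\theta_i)$ for $i\le m$. Independence says that $1,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$. Let $x_n=n\theta\bmod1$.

For each $j>m$, Lemma 3 finds a relation among $\gamma_1,\dots,\gamma_m,\gamma_j$, and the exponent of $\gamma_j$ in it must be nonzero. Let $R\ge1$ be a common multiple of these exponents. We obtain vectors $k_j\in\mathbb Z^m$ with

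$$
\gamma_j^R=e(k_j\cdot\theta)\qquad(1\le j\le\ell). \tag{3}
$$

For $t\in\mathbb R$ and $x\in\mathbb T^m$, set

$$
V(t,x)=\operatorname{Re}\sum_{j=1}^{\ell}P_j(Rt)\,|\lambda_j|^{Rt}\,e(k_j\cdot x),
\qquad
g(t,x)=\frac1R\sum_{r=0}^{R-1}w\bigl(M^rV(t,x)\bigr). \tag{4}
$$

The function $g$ is bounded, and (4) gives an explicit formula defining it. Indeed, $|\lambda_j|^{Rt}$ is defined using $\exp$, and $e(k_j\cdot x)$ is a product of integer powers of the values of $e$ at the coordinates of $x$. The latter need only $\sin$ and $\cos$ on $[0,2\pi]$. Real algebraic numbers and $\pi$ are definable without parameters, so no new parameters occur.

By (2) and (3), $V(n,x_n)=M^{Rn}q$ for $n\ge d$. So $g(n,x_n)$ is the average weight over the block of times $Rn,\dots,Rn+R-1$. Since $w$ is bounded, the first $d$ blocks and a final incomplete block do not affect the limiting average. Lemma 2 therefore shows that the mean payoff exists and that

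$$
\mathrm{MP}_w(M,q)=\lim_{N\to\infty}\frac1N\sum_{n<N}g(n,x_n)=\int_{\mathbb T^m}f,
$$

where $f$ is defined on $\mathbb T^m$ by the formula

$$
f(x)=y\iff\forall\varepsilon>0\ \exists T\ \forall t>T:\ |g(t,x)-y|<\varepsilon .
$$

This formula has been computed from $M$, $q$ and the formula for $w$. ∎

**Remark.** The bound in Lemma 3 is much weaker than Masser's. This costs nothing here, since the Theorem makes no claim about running time. Some test for independence is unavoidable, because computing $m$ decides whether the $\gamma_j$ in the open upper half-plane are independent.

## 3. The companion results

This section is not needed for the Theorem. It gives short proofs of the results of [1, §§3.1, 3.2, 4.1] on polynomial weights and on bounded orbits. The proofs in [1] quote a lower bound for linear recurrences that rests on the Subspace Theorem. The following classical observation is enough.

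**Lemma 4.** *Suppose that $F(z)=\sum_{n\ge0}a_nz^n$ is a rational function. The following are equivalent.*

1. *The averages $\frac1N\sum_{n<N}a_n$ converge.*
2. *$a_n=o(n)$.*
3. *$F$ has no poles in $|z|<1$, and its poles on $|z|=1$ are simple.*
4. *$a_n=\sum_\zeta c_\zeta\zeta^n+o(1)$, where the sum is over finitely many $\zeta$ of modulus one.*

*When they hold, the limit of the averages is the value of the rational function $(1-z)F(z)$ at $z=1$.*

*Proof.* For 1⇒2, subtract consecutive partial sums.

For 2⇒3, the series converges in the open unit disc. For $|\zeta|=1$ we have

$$
|F(r\zeta)|\le\sum_n|a_n|r^n=o\bigl((1-r)^{-2}\bigr)\qquad(r\uparrow1),
$$

which excludes a multiple pole at $\zeta$.

Partial fractions give 3⇒4, with $c_\zeta$ the coefficient of $(1-\zeta z)^{-1}$.

For 4⇒1, the averages of $\zeta^n$ tend to $0$ unless $\zeta=1$. So the limit is $c_1$, taken to be $0$ if there is no such term. This is the value of $(1-z)F(z)$ at $1$. ∎

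**Corollary 5 (polynomial weights).** *Let $M,q$ be rational and $w\in\mathbb Q[X_1,\dots,X_d]$. It is decidable whether $\mathrm{MP}_w(M,q)$ exists. If it does, it is rational and computable. The same holds for the sum $\sum_n\delta^nw(M^nq)$, for any rational $\delta\in(0,1]$.*

*Proof.* Let $y_n$ list the values at $M^nq$ of all monomials of degree at most $\deg w$. Then $y_{n+1}=Ly_n$ and $a_n:=w(M^nq)=u^\top y_n$, for a computable rational matrix $L$ and vector $u$. Hence

$$
F(z)=u^\top(I-zL)^{-1}y_0\in\mathbb Q(z)
$$

is computable. Condition 3 of Lemma 4 is decidable, and the value given by that lemma is rational.

If $\sum_n\delta^na_n$ converges, then $\delta^na_n\to0$. The estimate in the proof of Lemma 4 becomes $|F(\delta r\zeta)|=o((1-r)^{-1})$, so $F$ has no poles in $|z|\le\delta$. Conversely, under this decidable condition the series converges to $F(\delta)\in\mathbb Q$. ∎

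**Corollary 6 (bounded orbits).** *Let $M,q$ be rational with bounded orbit, and let $w$ be any continuous function. One can compute integers $m\ge0$ and $R\ge1$, and a trigonometric polynomial $V:\mathbb T^m\to\mathbb R^d$, such that*

$$
\mathrm{MP}_w(M,q)=\int_{\mathbb T^m}\frac1R\sum_{r=0}^{R-1}w\bigl(M^rV(x)\bigr)\,dx .
$$

*Proof.* Apply Lemma 4 to each coordinate of $(I-zM)^{-1}q$. This gives $M^nq=\sum_jv_j\gamma_j^n+o(1)$, with computable algebraic vectors $v_j$ and algebraic numbers $\gamma_j$ of modulus one. Choose $m,\theta,R,k_j$ for these $\gamma_j$ as in (3), and put $V(x)=\operatorname{Re}\sum_jv_j\,e(k_j\cdot x)$.

Then $M^{Rn}q=V(x_n)+o(1)$. Since $w$ is uniformly continuous on bounded sets, the average weight over the $n$-th block of length $R$ differs by $o(1)$ from the value of the integrand at $x_n$. Weyl's theorem finishes the proof. ∎

The results of [1] on running times for stochastic matrices and on energy constraints are separate from the Theorem and are not treated here.
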